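\documentclass[letterpaper,11pt]{amsart}

\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\HH{{\mathbb H}}
\def\J{\mathcal{J}}
\def\O{\mathcal{O}}
\def\fa{\mathfrak{a}}
\def\fb{\mathfrak{b}}
\def\fd{\mathfrak{d}}
\def\fm{\mathfrak{m}}
\newcommand{\ru}[1]{\lceil{#1}\rceil}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\id}{id}

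\begin{document}

\title[A sharp comparison of multiplier ideals and test ideals]
{A sharp comparison of multiplier ideals and test ideals beyond the numerically $\Q$-Gorenstein case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that de~Fernex--Hacon multiplier ideals reduce to test ideals on a
class of normal varieties containing both the numerically $\Q$-Gorenstein
varieties and those with finitely generated anticanonical algebra. At every
prime $p\ge n=\dim X$ of good reduction, we bound the difference between the
two ideals in terms of the Jacobian ideal. For $n\ge3$ they agree once
$p>(2n-3)/\lambda$, where $\lambda$ is a jumping number of the Jacobian ideal.
This bound is sharp up to an additive constant in every dimension. For normal
surfaces, the estimate holds in every characteristic with no further hypothesis.
\end{abstract}

\maketitle

\section*{Introduction}

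On a (log) $\Q$-Gorenstein variety of characteristic zero, the multiplier ideal
becomes the test ideal modulo every large prime \cite{Smi00,Har01,HY03,Tak04}.
Multiplier ideals were defined on all normal varieties in \cite{dFH09}, and the
comparison has been extended to that setting under two different assumptions.
De~Fernex, Docampo, Takagi and Tucker \cite[Theorem~1]{dFDTT15} proved it for
numerically $\Q$-Gorenstein varieties over an uncountable field. Chiecchio,
Enescu, Miller and Schwede \cite[Theorem~D]{CEMS18} proved it when the
anticanonical algebra $\bigoplus_{m\ge0}\O_X(-mK_X)$ is finitely generated.
These two classes have only the $\Q$-Gorenstein varieties in common. Neither
theorem says how large the prime must be, or how this depends on the pair.

We address both points. A variety $X$ is numerically $\Q$-Gorenstein when
$-K_X$ is the push-forward of a divisor on a resolution that has degree zero on
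all contracted curves. We call $X$ \emph{weakly numerically $\Q$-Gorenstein} if
the degree is only required to be nonnegative on all contracted curves, and zero
on one covering family in each exceptional divisor (Definition~\ref{d:weak}).
This class contains both of the classes above and is larger than their union.

For the effective statement we use \emph{good models}
(Definition~\ref{d:good}). These are the models over which an equivariant log
resolution and its discrepancies do not degenerate. They exist for both of the
classes above. We write $\Jac_X$ for the Jacobian ideal of $X$.

\begin{thm}\label{t:main}
Let $X$ be a weakly numerically $\Q$-Gorenstein variety of dimension $n\ge2$
over an algebraically closed field $k$ of characteristic~$0$, and let $Z$ be an
effective $\Q$-Cartier $\Q$-divisor on $X$.
\begin{enumerate}
\item[(a)] For every model of $(X,Z)$ over a finitely generated $\Z$-algebra
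$A\subseteq k$, the equality
\[
\J(X,Z)_\mu=\tau(X_\mu,Z_\mu)
\]
holds at all closed points $\mu$ of a dense open subset of $\Spec A$.

\item[(b)] Let $G$ be an effective Cartier divisor with
$\Supp Z\subseteq\Supp G$, and consider a good model of $(X,G)$. At every
closed point $\mu$ of residue characteristic $p\ge n$,
\[
\J(X,Z+sG;\Jac_X^{\,t})_\mu\subseteq\tau(X_\mu,Z_\mu)\subseteq\J(X,Z)_\mu,
\]
where
\[
s=\frac{n-1}{p-1},\qquad t=\max\Big\{\frac{n-1}{p-1},\,\frac{2n-3}{p}\Big\}.
\]
In particular, put $\lambda=\sup\{c\mid\J(X,Z+cG;\Jac_X^{\,c})=\J(X,Z)\}$. Then
the equality in {\rm(a)} holds at $\mu$ provided that
\[
p>\frac{2n-3}{\lambda}\quad(n\ge3),\qquad\qquad p>1+\frac1\lambda\quad(n=2).
\]

\item[(c)] For every $n\ge2$ and infinitely many primes $p$, there is an
$n$-dimensional hypersurface $X$, with $Z=G=0$ and
\[
p=\frac{2n-3}{\lambda}-(2n-2),
\]
such that the equality fails at a point of characteristic $p$ of a good model.
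Moreover, the numerator $n-1$ of $s$ cannot be replaced by a smaller constant.
\end{enumerate}
\end{thm}

A good model does not depend on $Z$, so (b) treats all divisors supported on
$G$ at once. The number $\lambda$ is positive and independent of the resolution.
If $r$ is a common denominator for the discrepancies of $(X,Z)$ on a log
resolution, and $m$ is the largest multiplicity of $\Jac_X\cdot\O_X(-G)$ there,
then $\lambda\ge1/(rm)$.

In dimension two the estimate is a statement about positive characteristic alone.

\begin{thm}\label{t:surf}
Let $X$ be a normal surface over an algebraically closed field of
characteristic $p>0$. Let $Z$ be an effective $\Q$-divisor supported on an
effective Cartier divisor $G$. Then
\[
\J\big(X,Z+\tfrac1{p-1}G;\Jac_X^{1/(p-1)}\big)\subseteq\tau(X,Z)\subseteq\J(X,Z).
\]
\end{thm}

The closest earlier estimates concern smooth varieties and graded rings. For
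smooth $X$ and $p\gg0$, Musta\c{t}\u{a} and Zhang \cite{MZ13} showed that the
two ideals differ by a shift of the exponent of order $1/p$. For principal
ideals, Musta\c{t}\u{a} \cite{Mus22} obtained a constant depending only on the
dimension. For graded complete intersections with an isolated singularity,
explicit bounds on $p$ appear in \cite{FW89,BS15,Can16}; for homogeneous
hypersurfaces they are better than our general bound by a factor of at most
about two.

Our proof follows Hara \cite{Har98} and Mehta--Srinivas \cite{MS97} in using the
theorem of Deligne and Illusie. Their argument loses control of $p$ when it
applies Serre vanishing to certain Hodge cohomology groups. We show instead that
these groups are killed by the Jacobian ideal times an equation of $G$. This is
in the spirit of the Lipman--Sathaye theorem \cite{LS81}, and we exploit it
through the Koszul complex proof of Skoda's theorem \cite{EL99}. The use of
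curves covering the exceptional divisors in (a) comes from \cite{dFDTT15}.

Section~\ref{s:mult} introduces the class of varieties and computes their
multiplier ideals. Section~\ref{s:test} recalls test ideals and sets up good
models. Theorem~\ref{t:main} is proved in section~\ref{s:proof}. The last
section contains the proof of Theorem~\ref{t:surf} and two questions.

\section{Multiplier ideals}\label{s:mult}

Let $X$ be a normal variety over an algebraically closed field of
characteristic~$0$, let $Z$ be an effective $\Q$-Cartier $\Q$-divisor, let
$\fa$ be a nonzero ideal, and let $c\ge0$. By \cite[Theorem~1.1]{dFH09}, the
multiplier ideal $\J(X,Z;\fa^c)$ is locally the largest of the classical ideals
$\J((X,\Delta),Z;\fa^c)$, where $\Delta\ge0$ and $K_X+\Delta$ is $\Q$-Cartier.
All resolutions $\pi\colon Y\to X$ are projective, and $\pi_*K_Y=K_X$.

\begin{defi}\label{d:weak}
Let $\pi\colon Y\to X$ be a resolution of a normal variety over a perfect
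field. A $\Q$-divisor $L$ on $Y$ is \emph{generically $\pi$-trivial} if, over
the algebraic closure, every exceptional prime divisor is dominated by an
algebraic family of irreducible curves $C$ that are contracted by $\pi$ and
satisfy $L\cdot C=0$. We say that $X$ is \emph{weakly numerically
$\Q$-Gorenstein} if some resolution carries a $\pi$-nef and generically
$\pi$-trivial $\Q$-divisor $P$ with $\pi_*P=-K_X$.
\end{defi}

The pull-back of $P$ to a higher resolution has the same properties, since each
new exceptional divisor is covered by curves contracted over $Y$.

If $X$ is numerically $\Q$-Gorenstein, we can take
$P=-\pi^*_{\rm num}K_X$ on any resolution \cite[Proposition~5.3]{BdFFU15}. If
the anticanonical algebra is finitely generated, its $\Proj$ is a small
modification $X'\to X$ with $-K_{X'}$ relatively ample
\cite[Lemma~6.2]{KM98}, and we take for $P$ the pull-back of $-K_{X'}$.
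The class is also closed under products. The product of a non-$\Q$-Gorenstein
normal surface with a non-$\Q$-Gorenstein toric variety therefore belongs to it,
although it belongs to neither of the two previous classes.

\begin{lem}\label{l:neg}
In any characteristic, if $L$ is generically $\pi$-trivial and $\pi_*L\ge0$,
then $L\ge0$.
\end{lem}

\begin{proof}
We may assume that $X$ is affine and that the field is algebraically closed. As
$\pi$ is birational, there is an effective divisor $\Theta$ containing all
exceptional divisors and such that $-\Theta$ is ample. Suppose that $L$ is not
effective, and let $c>0$ be minimal with $L+c\Theta\ge0$. Some exceptional prime
divisor is not a component of $L+c\Theta$. A general curve $C$ of its covering
family gives $0\le(L+c\Theta)\cdot C=c\,\Theta\cdot C<0$, a contradiction.
\end{proof}

The following extends \cite[Theorem~1.3]{BdFFU15}.

\begin{prop}\label{p:formula}
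In characteristic~$0$, let $\pi\colon Y\to X$ be a log resolution of
$(X,Z,\fa)$ carrying a divisor $P$ as in Definition~\ref{d:weak}, and write
$\fa\cdot\O_Y=\O_Y(-D)$. Then
\[
\J(X,Z;\fa^c)=\pi_*\O_Y(K_Y+\ru{P-\pi^*Z-cD}).
\]
\end{prop}

\begin{proof}
Assume that $X$ is affine and put $M=P-\pi^*Z-cD$. If $\Delta\ge0$ and
$K_X+\Delta$ is $\Q$-Cartier, then $P+\pi^*(K_X+\Delta)\ge0$ by
Lemma~\ref{l:neg}. This gives the inclusion $\subseteq$.

Conversely, take $\Theta\ge0$ with $-\Theta$ ample, and a small rational
$\epsilon>0$. Since $P-\epsilon\Theta$ is ample, there is an effective
$\Lambda\sim_\Q P-\epsilon\Theta$ such that
$(Y,\ru M-M+\epsilon\Theta+\Lambda)$ is klt. For
$\Delta=\pi_*(\Lambda+\epsilon\Theta)$ we have $K_X+\Delta\sim_\Q0$ and
$\pi^*(K_X+\Delta)=\Lambda+\epsilon\Theta-P$. The birational transformation rule
gives $\J((X,\Delta),Z;\fa^c)=\pi_*\O_Y(K_Y+\ru M)$.
\end{proof}

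Recall that $\Jac_X$ is the $n$-th Fitting ideal of $\Omega^1_X$. Every local
derivation $\xi$ of $\O_X$ preserves it, because Fitting ideals are invariant
under the automorphism $1+\epsilon\xi$ of $\O_X[\epsilon]/(\epsilon^2)$.

\begin{defi}\label{d:adapted}
Let $G$ be an effective Cartier divisor on $X$. A resolution $\pi\colon Y\to X$
carrying a divisor $P$ as in Definition~\ref{d:weak} is \emph{adapted} to
$(X,G)$ if:
\begin{enumerate}
\item[(R1)] $\Jac_X\cdot\O_Y=\O_Y(-D)$ for a divisor $D$, the reduced divisor
$E=\Supp(D+\pi^*G)$ has simple normal crossings, and $\pi$ is an open immersion
on $Y\smallsetminus E$;
\item[(R2)] there is an effective divisor $\Theta$ with support $E$ such that
$-\Theta$ is $\pi$-ample;
\item[(R3)] every local derivation of $\O_X$ preserving $\O_X(-G)$ lifts to $Y$.
\end{enumerate}
\end{defi}

The lifts in (R3) preserve the ideal $\O_Y(-D-\pi^*G)$. As the characteristic is
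zero, they are sections of $T_Y(-\log E)$.

\begin{lem}\label{l:adapted}
Adapted resolutions exist if $X$ is numerically $\Q$-Gorenstein or has finitely
generated anticanonical algebra.
\end{lem}

\begin{proof}
In the first case let $\fb=\Jac_X$. In the second let
$\fb=\Jac_X\cdot\O_X(mK_X)\cdot\O_X(-mK_X)$, with $m$ sufficiently divisible.
Derivations act on $\O_X(\pm mK_X)$ by Lie derivative, so they preserve $\fb$.
Hence they lift to the blow-up of $\fb$, and by \cite{Sei66} to its
normalization $X_1$. Those that preserve $\O_X(-G)$ are tangent to the reduced
preimage $E_1$ of $\Sing X\cup G$, which is a divisor containing $\Sing X_1$.

Let $Y$ be the functorial log resolution of $(X_1,E_1)$. Vector fields tangent
to $E_1$ lift to $Y$ by \cite[Section~4]{GKK10} and the Lefschetz principle.
This gives (R1) and (R3). All the blow-ups involved have centers over
$\Sing X\cup G$, so $E$ supports a $\pi$-ample divisor. Adding a large multiple
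of the $\pi$-nef divisor $-D-\pi^*G$ gives (R2). Finally, $Y$ carries $P$; in
the second case this is because $\O_X(-mK_X)\cdot\O_Y$ is invertible, so that
$Y$ dominates $X'$.
\end{proof}

\section{Test ideals}\label{s:test}

Let $X$ be a normal affine variety of dimension $n$ over a perfect field of
characteristic $p>0$, with function field $K$, and let $Z$ be an effective
$\Q$-divisor.

\begin{defi}
The \emph{test ideal} $\tau(X,Z)$ is the least nonzero ideal that is stable
under all maps in $\Hom(F^e_*\O_X(\ru{(p^e-1)Z}),\O_X)$, for all $e\ge1$.
\end{defi}

Let $\Tr\colon\Omega^n_K\to\Omega^n_K$ be the Cartier operator. It kills exact
forms, satisfies $\Tr(u^p\eta)=u\Tr(\eta)$, and induces the trace
$F_*\omega_Y\to\omega_Y$ on every smooth model $Y$ of $K$. Fix
$0\ne\sigma\in\Omega^n_K$ and use it to define all canonical divisors. By
duality, the maps in the definition are
\begin{equation}\label{eq:maps}
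u\longmapsto\Tr^e(uw\sigma)/\sigma,\qquad
w\in K,\quad \dv_X(w)\ge(p^e-1)(K_X+Z).
\end{equation}

\begin{lem}\label{l:upper}
Let $\pi\colon Y\to X$ be a resolution, and let $M$ be a generically
$\pi$-trivial $\Q$-divisor with $\pi_*M=-K_X-Z$. Then
$\tau(X,Z)\subseteq\pi_*\O_Y(K_Y+\ru M)$.
\end{lem}

\begin{proof}
The right-hand side is a nonzero ideal $I$, so it suffices to show that it is
stable under \eqref{eq:maps}. Put $q=p^e$. Lemma~\ref{l:neg} gives
$\dv_Y(w)+(q-1)M\ge0$. For $u\in I$, the form $uw\sigma$ is therefore a section
of $\omega_Y(q\ru M)$, and $\Tr^e(uw\sigma)$ is a section of $\omega_Y(\ru M)$.
\end{proof}

Now let $X$ have characteristic zero. We use models $X_A$ over finitely
generated $\Z$-algebras $A\subseteq k$ as in \cite[Section~2]{dFDTT15}. For an
ideal $I$ defined over $A$, we denote by $I_\mu$ the image of $I\cap\O_{X_A}$
in $\O_{X_\mu}$.

\begin{thm}[{\cite[Theorem~3.2]{Tak04}}]\label{t:Tak}
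If $\Delta\ge0$ and $K_X+\Delta$ is $\Q$-Cartier, then
$\J((X,\Delta),Z)_\mu=\tau(X_\mu,\Delta_\mu+Z_\mu)$ for all closed points $\mu$
in a dense open subset of $\Spec A$.
\end{thm}

The divisor $K_Y+P$ is exceptional. Given a model of $\pi$, we set
$P_\mu=(K_Y+P)_\mu-K_{Y_\mu}$.

\begin{defi}\label{d:good}
A \emph{good model} of $(X,G)$ is a model $\pi_A\colon Y_A\to X_A$ of an adapted
resolution, of $G$, and of the components of $E$, over a smooth $\Z$-algebra
$A$, such that:
\begin{enumerate}
\item[(M1)] $X_A$ is flat over $A$ with geometrically normal and integral
fibers, $G_A$ is Cartier, and the $\Q$-Cartier divisors supported on $G$ remain
$\Q$-Cartier on $X_A$;
\item[(M2)] $\pi_A$ is projective, $Y_A$ is smooth over $A$, and (R1) and (R2)
hold relative to $A$;
\item[(M3)] $P_\mu$ is $\pi_\mu$-nef and generically $\pi_\mu$-trivial for
every closed point $\mu$.
\end{enumerate}
\end{defi}

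If $K_{X_A/A}$ is $\Q$-Cartier, then $P_\mu=-\pi_\mu^*K_{X_\mu}$ and (M3) is
automatic.

\begin{lem}\label{l:spread}
For any $P$ as in Definition~\ref{d:weak}, after enlarging $A$, every $P_\mu$ is
generically $\pi_\mu$-trivial. Good models exist in both cases of
Lemma~\ref{l:adapted}.
\end{lem}

\begin{proof}
The finitely many covering families of curves spread out over $A$. After
localizing $A$, they still dominate the exceptional divisors of each fiber, and
their members are geometrically irreducible of the same degree. This proves the
first assertion. Conditions (M1) and (M2) also hold after enlarging $A$, so only
the nefness of $P_\mu$ remains. In the finitely generated case $P$ is
$\pi$-semiample, and this property spreads out.

Suppose that $P$ is $\pi$-numerically trivial. By noetherian induction,
resolution, generic smoothness and Stein factorization, there are finitely many
varieties $T\to X$ and smooth projective morphisms $W\to T$ with connected
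fibers, together with $X$-morphisms $W\to Y$, such that each fiber of $\pi$ is
covered by finitely many fibers of the maps $W\to T$. These data spread out
with the same properties. By the Hodge index theorem, a divisor $P$ on a smooth
connected projective $d$-fold with ample class $H$ is numerically trivial if and
only if $P\cdot H^{d-1}=0$ and, when $d\ge2$, $P^2\cdot H^{d-2}=0$. These numbers
are constant in the families $W_A\to T_A$. Hence $P_\mu$ is
$\pi_\mu$-numerically trivial.
\end{proof}

Finally, we recall two facts on the logarithmic de Rham complex.

\begin{thm}[{\cite[4.2]{DI87}, \cite[Lemma~3.3]{Har98}}]\label{t:DI}
Let $E$ be a simple normal crossing divisor on a smooth variety $Y$ over a
perfect field $\kappa$ of characteristic $p$.
\begin{enumerate}
\item[(a)] The $i$-th cohomology sheaf of $F_*\Omega_Y^\bullet(\log E)$ is
$\Omega^i_Y(\log E)$. If $(Y,E)$ lifts to $W_2(\kappa)$, then the canonical
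truncation of this complex in degrees $<p$ is isomorphic, in the derived
category, to the direct sum of its shifted cohomology sheaves.
\item[(b)] For every integral divisor $R$ with $0\le R\le(p-1)E$, the inclusion
$F_*\Omega_Y^\bullet(\log E)\to F_*(\Omega_Y^\bullet(\log E)(R))$ is a
quasi-isomorphism.
\end{enumerate}
\end{thm}

\section{Proof of the theorem}\label{s:proof}

Parts (a) and (b) of Theorem~\ref{t:main} are local, so we assume that $X$ is
affine. For (a), choose $\Delta$ with $\J(X,Z)=\J((X,\Delta),Z)$, and a log
resolution carrying $P$. For general $\mu$, we have
\[
\J(X,Z)_\mu=\tau(X_\mu,\Delta_\mu+Z_\mu)\subseteq\tau(X_\mu,Z_\mu)
\subseteq\pi_{\mu*}\O_{Y_\mu}(K_{Y_\mu}+\ru{P_\mu-\pi_\mu^*Z_\mu})=\J(X,Z)_\mu.
\]
The first equality is Theorem~\ref{t:Tak}, and the first inclusion holds because
$\Delta\ge0$. The second inclusion follows from Lemmas~\ref{l:upper}
and~\ref{l:spread}. The last equality follows from Proposition~\ref{p:formula}
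and generic base change. This proves (a).

Part (b) rests on a statement in characteristic $p$. For a simple normal
crossing pair $(Y,E)$, let $\fd(Y,E)\subseteq H^0(Y,\O_Y)$ be the ideal of
functions $h$ for which one can write
\begin{equation}\label{eq:d}
h\cdot\id_{\Omega^1_Y(\log E)}=\sum_a\theta_a\otimes\xi_a,\qquad
\theta_a\in H^0(\Omega^1_Y(\log E)),\quad\xi_a\in H^0(T_Y(-\log E)).
\end{equation}

\begin{prop}\label{p:lower}
Let $X$ be a normal affine variety of dimension $n\ge2$ over a perfect field
$\kappa$ of characteristic $p\ge n$. Let $\pi\colon Y\to X$ be a resolution,
$E\subset Y$ a simple normal crossing divisor, $g\in\O_X$ a nonzero function,
and $\fa\subseteq\O_X$ a nonzero ideal. Assume that:
\begin{enumerate}
\item[(i)] $\fa\cdot\O_Y=\O_Y(-D)$ outside a finite set, and both $D$ and
$B=\dv_Y(g)$ are supported on $E$;
\item[(ii)] there is an effective divisor $\Theta$ with support $E$ such that
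$-\Theta$ is ample;
\item[(iii)] $(Y,E)$ lifts to $W_2(\kappa)$;
\item[(iv)] $g\fa\subseteq\fd(Y,E)$.
\end{enumerate}
Let $Z\ge0$, and let $M$ be a $\pi$-nef $\Q$-divisor with fractional part
supported on $E$ and $\pi_*M=-K_X-Z$. Then $H^1(Y,\omega_Y(\ru M))=0$ and, with
$s$ and $t$ as in Theorem~\ref{t:main},
\[
\pi_*\O_Y(K_Y+\ru{M-sB-tD})\subseteq\tau(X,Z).
\]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{t:main}(b)]
We may assume that $X_A=\Spec A[x_1,\dots,x_N]/I$ and $G_A=\dv(g)$. We apply the
proposition to $\pi_\mu$, with $\fa=\Jac_{X_\mu}$ and
$M=P_\mu-\pi_\mu^*Z_\mu$. Conditions (i) and (ii) follow from (M2). Since $A$ is
smooth over $\Z$, the map $A\to\kappa(\mu)$ lifts to $W_2(\kappa(\mu))$, which
gives (iii).

To check (iv), let $h\ne0$ be one of the minors generating the relative Jacobian
ideal of $X_A$. After renumbering the variables,
$h=\det\partial(f_1,\dots,f_{N-n})/\partial(x_{n+1},\dots,x_N)$ with
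$f_i\in I$. For $1\le a\le n$ put
\begin{equation}\label{eq:xi}
\xi_a(u)=\det\frac{\partial(x_1,\dots,x_{a-1},u,x_{a+1},\dots,x_n,f_1,\dots,f_{N-n})}
{\partial(x_1,\dots,x_N)}.
\end{equation}
The differentials of any $N-n+1$ elements of $I$ are dependent at the generic
point of $X_A$. Hence $\xi_a(I)\subseteq I$, and $\xi_a$ is a derivation of
$\O_{X_A}$. For $b\le n$ we have $\xi_a(x_b)=h\delta_{ab}$, and
$dx_1,\dots,dx_n$ is a basis of relative differentials at the generic point.
Therefore
\begin{equation}\label{eq:id}
gh\cdot\id=\sum_{a=1}^n dx_a\otimes g\xi_a.
\end{equation}
Regard $g\xi_a$ as a rational section of $T_{Y_A/A}(-\log E_A)$. It is regular
outside $E_A$ by (M2). It preserves the ideal $(g)$, so by (R3) it is also
regular at the generic points of $E_A$, which have characteristic zero. Since
$Y_A$ is normal, it is regular everywhere. Restricting \eqref{eq:id} to $Y_\mu$
gives (iv).

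By Proposition~\ref{p:formula}, the ideal $\J(X,Z+sG;\Jac_X^{\,t})_\mu$ is
contained in $\pi_{\mu*}\O_{Y_\mu}(K_{Y_\mu}+\ru{M-sB-tD})$. So
Proposition~\ref{p:lower} gives the first inclusion of (b).

For the second, let $\mathcal L=\O_{Y_A}(\ru{K_Y+P-\pi^*Z}_A)$. As $X_A$ is
normal, $\pi_{A*}\mathcal L=\J(X,Z)\cap\O_{X_A}$. Lemma~\ref{l:upper} gives
$\tau(X_\mu,Z_\mu)\subseteq\pi_{\mu*}\mathcal L_\mu$, and
Proposition~\ref{p:lower} gives $R^1\pi_{\mu*}\mathcal L_\mu=0$. Cut $Y_A$
successively by a regular system of parameters of $A$ at $\mu$. By Nakayama's
lemma, starting from the fiber, the first higher direct image vanishes along
$X_\mu$ at each stage. Thus $\pi_{A*}\mathcal L\to\pi_{\mu*}\mathcal L_\mu$ is
surjective, which proves the second inclusion.

Since $s\le t$, both inclusions are equalities when $t<\lambda$. It remains to
note that $t=1/(p-1)$ for $n=2$, and $t=(2n-3)/p$ for $p\ge n\ge3$.
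\end{proof}

We now place ourselves in the setting of Proposition~\ref{p:lower}. For a
$\Q$-divisor $L$ on $Y$, write
\[
\Omega^i(L)=\Omega^i_Y(\log E)(\ru L-E),\qquad
\Gamma(L)=H^0(Y,\Omega^n(L))=H^0(Y,\omega_Y(\ru L))\subseteq\Omega^n_K.
\]
Note that $B$ is principal, and that $-D$ is $\pi$-nef because its base locus is
finite. The proposition follows by iterating the next lemma.

\begin{lem}\label{l:key}
Let $L$ be a $\Q$-divisor with fractional part supported on $E$.
\begin{enumerate}
\item[(a)] If $L$ is ample, then $H^j(Y,\Omega^i(L))=0$ for $i+j>n$.
\item[(b)] If $pL+(2n-3)D$ is ample, then
$\Gamma(L)\subseteq\Tr\,\Gamma\big(pL+(n-1)(B+D)\big)$.
\end{enumerate}
\end{lem}

\begin{proof}[Proof of Proposition~\ref{p:lower}]
Perturb the coefficients of $M-\epsilon\Theta$ along $E$, for small
$\epsilon>0$. This gives an ample divisor $N\le M$, with coefficients in
$\Z[1/p]$ and fractional part supported on $E$, such that
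\[
\ru N=\ru M,\qquad\ru{N-sB-tD}=\ru{M-sB-tD}.
\]
The vanishing of $H^1$ follows from Lemma~\ref{l:key}(a) applied to $N$.

For $e\ge0$ put $N_e=p^eN-sB-tD$. Since $pt\ge2n-3$, the divisor
$pN_e+(2n-3)D$ is ample. Since $ps-(n-1)=s$ and $pt-(n-1)\ge t$, we have
$pN_e+(n-1)(B+D)\le N_{e+1}$. Lemma~\ref{l:key}(b) thus gives
$\Gamma(N_e)\subseteq\Tr\Gamma(N_{e+1})$, and so
\begin{equation}\label{eq:iterate}
\Gamma(M-sB-tD)=\Gamma(N_0)\subseteq\Tr^e\Gamma(p^eN)\quad\text{for all }e\ge0.
\end{equation}

Choose $0\ne c\in\tau(X,Z)$ and let $C=\dv_Y(c)$. As $Y$ is smooth,
$\Tr^b\colon F^b_*\omega_Y(-C)\to\omega_Y$ is surjective for some $b\ge1$. For
$e\gg0$ the divisor $p^eN$ is integral, and Serre vanishing for the kernel of
this map gives
\[
\Gamma(p^eN)=\Tr^b\Gamma(qN-C),\qquad q=p^{e+b}.
\]
Every element of $\Gamma(qN-C)$ has the form $cw\sigma$ with
$\dv_Y(w)+K_Y+qN\ge0$. Pushing forward and using $N\le M$, we get
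\[
\dv_X(w)\ge(q-1)K_X+qZ\ge(q-1)(K_X+Z).
\]
By \eqref{eq:maps}, $\Tr^{e+b}(cw\sigma)/\sigma$ lies in $\tau(X,Z)$. Together
with \eqref{eq:iterate}, this proves the proposition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:key}]
The fibers of $\pi$ have dimension at most $n-1$ and $X$ is affine, so coherent
sheaves on $Y$ have no cohomology in degrees $\ge n$.

The sheaves $\Omega^i(pL)$ form a subcomplex of $\Omega_K^\bullet$. The pairing
$(\alpha,\beta)\mapsto\Tr(\alpha\wedge\beta)$, with values in $\omega_Y$,
identifies $F_*\Omega^\bullet(pL)$ with the dual of
\[
F_*\big(\Omega_Y^\bullet(\log E)(-\ru{pL})\big)
=F_*\big(\Omega_Y^\bullet(\log E)(R)\big)\otimes\O_Y(-\ru L),
\]
degree $i$ being paired with degree $n-i$. Here $R=p\ru L-\ru{pL}$ satisfies
$0\le R\le(p-1)E$. By Theorem~\ref{t:DI}, the terms and the cohomology sheaves
of this complex are locally free. Its truncation in degrees $\le n-1$
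decomposes, because $p\ge n$. Dually, the canonical truncation of
$F_*\Omega^\bullet(pL)$ in degrees $\ge1$ is $\bigoplus_{i\ge1}\Omega^i(L)[-i]$,
and its map to $\Omega^n(L)[-n]$ is induced by $\Tr$. The remaining cohomology
sheaf, in degree $0$, has no cohomology in degrees $\ge n$. We obtain surjections
\begin{equation}\label{eq:surj}
\HH^m(Y,\Omega^\bullet(pL))\longrightarrow
\bigoplus_{i\ge1}H^{m-i}(Y,\Omega^i(L))\qquad(m\ge n).
\end{equation}

For (a), we may perturb $L$ without changing $\ru L$ so that its coefficients
lie in $\Z[1/p]$. The assertion holds for $p^eL$ with $e\gg0$ by Serre
vanishing. By \eqref{eq:surj}, if it holds for $pL$ then it holds for $L$.

For (b), we first prove the following. Let $1\le j\le n-1$, and let $L'$ have
fractional part supported on $E$. If $L'+(n-j)D$ is ample, then
\begin{equation}\label{eq:zero}
H^j(Y,\Omega^{n-j}(L'))\longrightarrow H^j(Y,\Omega^{n-j}(L'+B+D))
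\quad\text{is zero.}
\end{equation}

Put $V=H^j(Y,\Omega^{n-j}(L'+D))$. If $h$ is as in \eqref{eq:d} and $\alpha$ is
an $(n-j)$-form, then
\[
\sum_a\iota_{\xi_a}(\theta_a\wedge\alpha)=nh\alpha-(n-j)h\alpha=jh\alpha.
\]
So multiplication by $jh$ on $V$ factors through copies of
$H^j(Y,\Omega^{n-j+1}(L'+D))$, which vanishes by (a). As $0<j<p$, the ideal
$\fd(Y,E)$ kills $V$. By (iv), so does $g\fa$.

Let $h_1,\dots,h_r$ generate $\fa$. Their Koszul complex
\[
\cdots\to\Omega^{n-j}(L'+2D)^{\oplus\binom r2}\to
\Omega^{n-j}(L'+D)^{\oplus r}\to\Omega^{n-j}(L')\to0,
\]
placed in degrees $\le0$, is exact outside a finite set. It therefore has no
hypercohomology in degree $j\ge1$. Moreover,
\[
H^{j+l-1}(Y,\Omega^{n-j}(L'+lD))=0\qquad\text{for }l\ge2.
\]
Indeed, (a) applies if $l\le n-j$, and otherwise $j+l-1\ge n$. It follows that
every class in $H^j(Y,\Omega^{n-j}(L'))$ has the form $\sum h_iv_i$ with
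$v_i\in V$. Multiplication by $g$ identifies the target of \eqref{eq:zero} with
$V$. Under this identification the class maps to $\sum gh_iv_i=0$, which proves
\eqref{eq:zero}.

Now let $\eta\in\Gamma(L)$, and put $L_l=pL+l(B+D)$. The complexes
$\Omega^\bullet(L_l)$ form an increasing sequence of subcomplexes of
$\Omega_K^\bullet$. We write $\Omega^{\ge i}(L_l)$ for the subcomplex of forms of
degree at least $i$. Restriction to the generic point gives compatible maps
\[
\HH^n(Y,\Omega^{\ge i}(L_l))\longrightarrow\Omega^n_K/d\Omega^{n-1}_K
\xrightarrow{\ \Tr\ }\Omega^n_K.
\]
We claim that, for $0\le l\le n-1$, the form $\eta$ is the image of a class
$\gamma_l\in\HH^n(Y,\Omega^{\ge l+1}(L_l))$.

For $l=0$ this follows from \eqref{eq:surj} and $H^n(Y,\Omega^0(L_0))=0$.
Suppose that $\gamma_l$ is given, with $l\le n-2$. The divisor
\[
L_l+(l+1)D=pL+(2l+1)D+lB
\]
is ample, because $2l+1\le2n-3$. By \eqref{eq:zero} with $j=n-l-1$, the image of
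$\gamma_l$ in $H^{n-l-1}(Y,\Omega^{l+1}(L_{l+1}))$ is zero. Hence the image of
$\gamma_l$ in $\HH^n(Y,\Omega^{\ge l+1}(L_{l+1}))$ lifts to a class
$\gamma_{l+1}$ as required.

For $l=n-1$ we obtain $\gamma_{n-1}\in\Gamma(L_{n-1})$ with
$\Tr(\gamma_{n-1})=\eta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(c)]
For $m\ge n$, let $X\subset\mathbb A^{n+1}$ be defined by
\[
f=y^2-x_1^{2m}-\dots-x_n^{2m},
\]
and let $A=\Z[1/2m,\zeta]$, where $\zeta$ is a primitive $4m$-th root of unity.

The normalized blow-up $Y_0$ of the origin is covered by charts of the form
$x_1=z$, $x_i=zz_i$, $y=z^mw$, with $w^2=1+\sum_{i\ge2}z_i^{2m}$. It is smooth
over $A$, and the Jacobian ideal pulls back to $z^m(w,z^{m-1})$. Blow up $m-1$
times the intersection of the strict transform of $\{w=0\}$ with the last
exceptional divisor. The result satisfies (R1) and (R2) over $A$. In
characteristic zero, derivations preserve $\Jac_X$ and hence the ideal of the
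origin, so they lift to $Y_0$. At each later step they preserve the
non-divisorial factor of the Jacobian ideal, whose radical defines the next
center. So (R3) holds, and we have a good model.

The exceptional divisors give the monomial valuations $v_j$ with $v_j(z)=1$ and
$v_j(w)=j$, for $0\le j\le m-1$. Their log discrepancies are $n-m+j$, and
$v_j(\Jac_X)=m+j$. Hence
\[
\J(X)=\{u\mid v_0(u)\ge m-n+1\}.
\]
For $u\in\J(X)$ we have $v_j(u)+n-m+j\ge1+j$, with equality for $j=0$ and
$u=x_1^{m-n+1}$. Therefore $\lambda=\min_j\frac{1+j}{m+j}=\frac1m$.

Put $r=2n-2$, and write $r=r_1+\dots+r_n$ with positive integers $r_i$. For an
odd integer $a$, set
\[
m=ra-1,\qquad p=(r-1)m-r=\frac{2n-3}{\lambda}-(2n-2).
\]
As $a$ varies, $p$ runs through the class of $(r-1)^2-r$ modulo $2r(r-1)$. This
class is invertible, so by Dirichlet's theorem $p$ is prime for infinitely many
$a$. Take such an $a$ with $p>r$. Then $p\nmid2m$, so $\Spec A$ has a closed
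point $\mu$ of characteristic $p$.

Let $a_i=r_ia$. Since $\sum a_i=m+1$, the monomial $u=\prod x_i^{a_i-1}$ belongs
to $\J(X)$. We show that it does not belong to $\tau(X_\mu)$. We have
\[
pa_i=mr_i((r-1)a-1)-r_i\equiv-r_i\pmod{2m},
\]
and therefore
\[
\sum_{i=1}^n\Big\lfloor\frac{pa_i-1}{2m}\Big\rfloor
=\frac{p(m+1)+r}{2m}-n=\frac{p-3}{2}.
\]
So a monomial $y^{2l_0}\prod x_i^{2ml_i}$ dividing $y^{p-1}\prod x_i^{pa_i-1}$
has $l_0+\dots+l_n\le p-2$, and does not occur in $f^{p-1}$.

Let $\Phi$ be the Frobenius trace of the polynomial ring, which sends
$(yx_1\cdots x_n)^{p-1}$ to $1$. We have shown that $u$ does not occur in
$\Phi(f^{p-1}h)$ for any polynomial $h$. Nor does it occur in any multiple of
$f$. By \cite{Fed83}, the maps in $\Hom(F^e_*\O_{X_\mu},\O_{X_\mu})$ are the
premultiples of the $e$-th iterate of $\Phi(f^{p-1}\,\cdot\,)$. The image of
$\Phi(f^{p-1}\,\cdot\,)$ is thus a nonzero stable ideal, so it contains
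$\tau(X_\mu)$. Hence $u\notin\tau(X_\mu)$.

For the assertion on $s$, take $X=\mathbb A^n$ and $G=\dv(g)$, where
$g=x_1^d+\dots+x_n^d$ and $d>n$. The blow-up of the origin gives a good model
over $\Z[1/d,\zeta]$, with $\zeta$ a primitive $2d$-th root of unity, and
$\J(X,cG)=\O_X$ for $c<n/d$. Let $p\equiv-1\pmod d$ be large, and put
$l=n(\frac{p+1}d-1)+1$. Then $l<p$ and $g^l\in\fm^{[p]}$, where
$\fm=(x_1,\dots,x_n)$. For $Z=\frac lpG$, all the maps \eqref{eq:maps} therefore
have image in $\fm$, so $\tau(X_\mu,Z_\mu)\subseteq\fm$. The first inclusion in
(b) then forces
\[
s\ge\frac nd-\frac lp=\frac{n-1-n/d}{p}.
\]
Letting $d$ and $p$ tend to infinity completes the proof.
\end{proof}

\section{Surfaces and some open questions}\label{s:questions}

On a normal surface in any characteristic, multiplier ideals are defined by the
formula in Proposition~\ref{p:formula}, using Mumford's numerical pull-back of
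$K_X$ and $Z$. We show that the hypotheses of Proposition~\ref{p:lower} can then
always be met.

\begin{proof}[Proof of Theorem~\ref{t:surf}]
Assume that $X$ is affine and $G=\dv(g)$. Starting from the minimal resolution
$Y_0$, blow up points where the reduced preimage $E$ of $\Sing X\cup G$ fails to
have simple normal crossings, until none is left. Call the result
$\pi\colon Y\to X$, and put $M=-\pi^*_{\rm num}(K_X+Z)$. The second inclusion is
Lemma~\ref{l:upper}.

Let $D$ be the divisorial part of $\Jac_X\cdot\O_Y$. The ideal on the left of
the theorem is contained in $\pi_*\O_Y(K_Y+\ru{M-\frac1{p-1}(\pi^*G+D)})$. So it
suffices to check the hypotheses of Proposition~\ref{p:lower} for $\fa=\Jac_X$.
Condition (i) is clear, and (ii) follows from the negative definiteness of the
exceptional curves. The obstruction to (iii) lies in $H^2(Y,T_Y(-\log E))$
\cite[\S8]{EV92}, which is zero.

For (iv) we again use \eqref{eq:id}. For $n=2$, the determinant in
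\eqref{eq:xi} defines a nonzero bivector field $\beta$ on the smooth locus of
$X$, and $\xi_1,\xi_2$ have the form $\pm\beta(dx_j\wedge\,\cdot\,)$. We must
show that $g\xi_1$ and $g\xi_2$ are sections of $T_Y(-\log E)$.

Let $R\sim-K_{Y_0}$ be the divisor of $g\beta$ on $Y_0$. Its push-forward to $X$
is at least $G$, and $-R$ is nef over $X$. By \cite[Lemma~3.39]{KM98}, $R$ is
effective, and each exceptional fiber is either contained in $\Supp R$ or
disjoint from it. A fiber of the second kind consists of $(-2)$-curves and misses
the strict transform of $G$, so $E$ has simple normal crossings near it. Thus
$R\ge E$ near each point to be blown up. Such a point is singular on $E$, so $R$
has multiplicity at least $2$ there, and the inequality $R\ge E$ persists after
the blow-up. Hence $g\beta$ is regular on $Y$.

Let $z$ be a local equation of a component of $E$. We need
$g\beta(dx_j\wedge dz)$ to be divisible by $z$. If the component is not
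exceptional, then $g\beta$ vanishes along it. If it is exceptional, then $x_j$
is constant on it, so $dx_j\wedge dz$ is divisible by $z$.
\end{proof}

In higher dimension, our argument uses characteristic zero to supply the
resolution and to lift it to $W_2$. We have not been able to do without the
lifting, which is what gives \eqref{eq:surj}.

\begin{question}
Let $n\ge3$, and let $s$ and $t$ be as in Theorem~\ref{t:main}.
\begin{enumerate}
\item[(a)] Does the inclusion $\J(X,Z+sG;\Jac_X^{\,t})\subseteq\tau(X,Z)$ hold
for every $\Q$-Gorenstein variety of dimension $n$ in characteristic $p\ge n$,
with multiplier ideals defined by all divisorial valuations?
\item[(b)] Does Theorem~\ref{t:main}(b) remain true without the equivariance
condition (R3)?
\end{enumerate}
\end{question}

\end{document}
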